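\documentclass[11pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{tikz}
\usepackage[pdfborder={0 0 0}]{hyperref}

\renewcommand{\setminus}{\smallsetminus}
\newcommand{\bdy}{\partial}
\newcommand{\FF}{\mathcal{F}}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title[Surfaces in highly twisted link complements]{A short proof of the genus bound for surfaces in highly twisted link complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blair, Futer, and Tomova proved that an essential, meridionally incompressible surface in a highly twisted link complement, closed or with meridional boundary, is either a punctured sphere visible in the diagram or has very negative Euler characteristic. We give a short, elementary proof, with slightly better constants. It consists of placing a ball around each twist region and counting the corners of the disks that remain outside.
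\end{abstract}

\maketitle

\section{Introduction}

It is seldom easy to tell from a link diagram which surfaces the link complement contains. Menasco found a way to do this for alternating diagrams, by studying how a surface passes through a small ball around each crossing \cite{menasco}. For diagrams whose crossings come in long twists, Blair, Futer, and Tomova bounded the genus of closed, essential, meridionally incompressible surfaces from below, linearly in the length of the shortest twist \cite{bft}. This note gives an elementary proof of their theorem, and of its companion for surfaces with meridional boundary.

Let $D$ be a diagram of a link $K \subset S^3$, drawn on a projection sphere $P$. A \emph{twist region} is a maximal collection of crossings joined to one another by bigon faces. As in \cite{bft}, we always take $D$ to alternate inside each twist region. The \emph{height} $h(D)$ is the number of crossings in a smallest twist region. We call $D$ \emph{prime} if a simple closed curve in $P$ that crosses $D$ at exactly two points, neither of them a crossing, never has crossings on both sides. We call it \emph{twist-reduced} if no simple closed curve in $P$ meets $D$ in just two crossings taken from different twist regions.

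For connected, prime, twist-reduced diagrams with two or more twist regions, a moderate height already has strong consequences. Futer and Purcell proved that $K$ is hyperbolic when $h(D) \geq 6$ \cite{fp}. Lazarovich, Moriah, and Pinsky later lowered the threshold to $h(D) \geq 3$ \cite{lmp}.

We cap off meridional boundary components with disks. Thus a \emph{surface} $F$ is a closed surface in $S^3$ transverse to $K$, and the points of $F \cap K$ are its \emph{punctures}. Since $F$ separates $S^3$, their number is even. We write $\chi(F)$ for the Euler characteristic of $F \setminus K$, and from now on call $F$ \emph{closed} only if it has no punctures. All isotopies keep surfaces transverse to $K$. A surface is \emph{essential} if, in the link exterior, it is incompressible and no component is boundary-parallel or bounds a ball. A \emph{$c$--disk} for $F$ is a disk $\Delta$ with at most one puncture such that $\Delta \cap F = \bdy \Delta$. We call $F$ \emph{$c$--incompressible} if the boundary of each $c$--disk also bounds a disk in $F$ with at most one puncture. Every surface that is $c$--incompressible in the sense of \cite{bft} has this property.

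\begin{theorem}\label{thm:closed}
Let $D$ be a connected, prime, twist-reduced diagram of a link $K$, with two or more twist regions and with $h(D) \geq 5$. Then every closed, essential, $c$--incompressible surface $F \subset S^3 \setminus K$ satisfies
\[ \chi(F) \leq 4 - h(D). \]
When $K$ is a knot, it satisfies $\chi(F) \leq 8 - 2h(D)$.
\end{theorem}

The same argument applies when there are punctures.

\begin{theorem}\label{thm:meridional}
Let $D$ and $K$ be as in Theorem \ref{thm:closed}, and let $F$ be a connected, essential, $c$--incompressible surface with meridional boundary. Then at least one of the following is true.
\begin{enumerate}
\item After an isotopy, $F$ is a punctured sphere that avoids the twist regions and meets $P$ in one closed curve, which passes through all the punctures.
\item $\chi(F) \leq 4 - h(D)$.
\end{enumerate}
\end{theorem}

These statements contain \cite[Theorems 1.1 and 1.2]{bft}, where the hypothesis is $h(D) \geq 6$ and the bounds are $5 - h(D)$ and $10 - 2h(D)$.

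The proof in \cite{bft}, which is the only earlier one we know, passes to an augmented link. It normalizes the surface in a decomposition into right-angled ideal polyhedra, and then applies the cusp descriptions and area estimates of \cite{fp}. It also takes from \cite{fp} the fact that $K$ is prime and non-split. None of this is needed here. Besides routine cut-and-paste arguments, we use three classical facts \cite{hempel, rolfsen}:
\begin{itemize}
\item Alexander's theorem: a sphere in $S^3$ bounds a ball on each side.
\item The loop theorem: a two-sided, properly embedded surface has a compressing disk unless all its components are $\pi_1$--injective.
\item A connected sum of knots is trivial only if both summands are trivial.
\end{itemize}

Our setting is closest to that of Lazarovich, Moriah, and Pinsky \cite[Section 3]{lmp}, which they and Purcell have also applied to punctured spheres in plats \cite{lmpp}. Twist boxes, the disks that we call helicoids, the two kinds of corner on a box (their ``wiggles'' and ``turns''), and the checkerboard parity argument all appear in \cite{lmp}. There, Euler characteristic is counted crossing by crossing and then redistributed among curves. Lemmas \ref{lemma:disks} and \ref{lemma:no-return} below adapt Menasco's standard position arguments \cite{menasco}. The ideas of forcing the surface through three twist regions, and of doubling the bound for knots by parity, come from \cite[Section 4]{bft}.

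The simplification lies in the count. We treat a whole helicoid as a single vertex of high valence. Each face of the resulting cell decomposition then either contributes more negative Euler characteristic than we need, or traces a non-backtracking closed walk in a simple graph. This observation supplies both the rate per crossing and the three twist regions, for closed and meridional surfaces at once.

Section \ref{sec:boxes} describes how a surface passes through a twist region. In Section \ref{sec:minimal}, we minimize the number of such passages. Section \ref{sec:count} carries out the count and deduces both theorems.

\section{Twist boxes and helicoids}\label{sec:boxes}

From now on, $D$ satisfies the hypotheses of Theorem \ref{thm:closed}, and $h = h(D)$. Each twist region is then a row of bigons, placed end to end, that does not close up. Enclose the twist regions in disjoint balls, called \emph{boxes}, and arrange for $K$ to lie in $P$ outside the boxes. The sphere $P$ cuts the exterior of the boxes into two balls $H^+$ and $H^-$, whose interiors miss $K$.

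Give a box with $n$ crossings the coordinates
\[ B = \{ (z,t) \in \mathbb{C} \times [0,1] : |z| \leq 1 \}, \qquad w = z e^{-i\pi n t}, \]
so that $P \cap B$ is the rectangle where $z$ is real, and the two strands of $K$ are given by $w = \pm \frac12$. The \emph{sides} of $B$ are the two segments $z = \pm 1$. A \emph{helicoid} is a disk
\[ \{ \re w = c \} \subset B, \qquad -\tfrac12 < c < \tfrac12 . \]
In the untwisted coordinates $(w,t)$, the strands are straight and the helicoids are parallel flat disks between them.

\begin{lemma}\label{lemma:position}
Every surface can be isotoped to meet each box in finitely many helicoids, and to be transverse to $P$ outside the boxes.
\end{lemma}

\begin{proof}
In the coordinates $(w,t)$, a box is a regular neighborhood of the segment $\alpha = [-\frac12, \frac12] \times \{\frac12\}$ joining the strands. Make the surface transverse to $\alpha$ and disjoint from $\bdy \alpha$. It then meets a thin neighborhood of $\alpha$ in parallel disks that separate the strands. Expand this neighborhood to fill the box, by an ambient isotopy preserving $K$. A small perturbation gives transversality to $P$.
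\end{proof}

The components of the complement in $P$ of $K$ and the boxes are called \emph{regions}. They are disks because $D$ is connected, and they inherit a checkerboard coloring from $D$.

\begin{lemma}\label{lemma:corners}
In a box with $n$ crossings, $P$ cuts the boundary of a helicoid into $2n+2$ arcs. Of these, $2(n-1)$ run from one side of the box to the other, and join regions of the same color. The other four join regions of opposite colors.
\end{lemma}

\begin{proof}
The boundary consists of the two helices $z = e^{i(\pi n t \pm \arccos c)}$ and two chords, at $t=0$ and $t=1$. Each helix meets $P$ exactly $n$ times, alternating between the two sides. This gives $2(n-1)$ arcs from side to side. Each chord meets $P$ once, between the strands, and the four remaining arcs join these two points to the sides. The colors alternate around the rectangle $P \cap B$, changing at the four ends of the strands. So the sides have one color and these two points have the other. See Figure \ref{fig:box}.
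\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\draw (0,-1) rectangle (7.2,1);
\foreach \sg in {1,-1}{
  \draw[gray, very thick] (-0.7,{0.5*(\sg)}) -- (0,{0.5*(\sg)});
  \draw[gray, very thick] (7.2,{0.5*(\sg)}) -- (7.9,{0.5*(\sg)});
  \draw[gray, very thick] plot[domain=0:720, samples=100] ({\x/100},{0.5*(\sg)*cos(\x)});
}
\foreach \lo/\hi/\sg in {0/90/1, 90/270/-1, 270/450/1, 450/630/-1, 630/720/1}{
  \draw[red, thick] plot[domain=\lo:\hi, samples=30] ({\x/100},{-(\sg)*sin(\x)});
  \draw[red, thick, dashed] plot[domain=\lo:\hi, samples=30] ({\x/100},{(\sg)*sin(\x)});
}
\node at (3.6,1.3) {side};
\node at (3.6,-1.3) {side};
\node at (-1,0.5) {$K$};
\end{tikzpicture}
\caption{A box with $n=4$, projected to $P$. The boundary of a helicoid is drawn solid above $P$ and dashed below.}
\label{fig:box}
\end{figure}

Let $G$ be the graph with a vertex for each region and an edge for each box, where the edge joins the regions adjacent to the two sides of the box.

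\begin{lemma}\label{lemma:simple}
Every cycle in $G$ has at least three edges.
\end{lemma}

\begin{proof}
A loop in $G$ gives a simple closed curve in $P$ that runs through one region and across one box. Route it between two consecutive crossings of the box. It then meets $D$ twice and has crossings on both sides, although $D$ is prime.

A cycle of length two gives a simple closed curve through two regions and two boxes. Route it through a crossing in each box. It then meets $D$ only at these two crossings, although $D$ is twist-reduced.
\end{proof}

\section{Minimal position}\label{sec:minimal}

Fix a connected, essential, $c$--incompressible surface $F$, with or without punctures. Call a ball \emph{trivial} if it misses $K$ or meets $K$ in one unknotted arc. Since we are not assuming that $K$ is prime or non-split, we minimize over a family that may be larger than the isotopy class of $F$.

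\begin{define}\label{def:family}
Let $\FF$ consist of the surfaces isotopic to $F$, together with all spheres that have at most two punctures and bound no trivial ball.
\end{define}

Every member of $\FF$ is $c$--incompressible, because a curve on a sphere with at most two punctures always bounds a disk with at most one. Every member is therefore incompressible in $S^3 \setminus K$, since no sphere has exactly one puncture.

\begin{lemma}\label{lemma:surgery}
Let $S \in \FF$.
\begin{enumerate}
\item\label{i:ball} $S$ is not contained in a trivial ball.
\item\label{i:surgery} If $\Delta$ is a $c$--disk for $S$, then $\bdy \Delta$ cuts $S$ into two pieces, and replacing a suitable one of them by $\Delta$ produces a member of $\FF$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $S$ lies in a trivial ball $X$. By the loop theorem, $\pi_1(S \setminus K)$ injects into the cyclic group $\pi_1(X \setminus K)$. So $S$ is a sphere with at most two punctures. The ball that it bounds in $X$ is trivial, since an unknotted arc has no knotted summand. But no member of $\FF$ bounds a trivial ball, as $F$ is essential. This proves \eqref{i:ball}.

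For \eqref{i:surgery}, let $E \subset S$ be a disk with at most one puncture and with $\bdy E = \bdy \Delta$. If the sphere $E \cup \Delta$ belongs to $\FF$, we are done. Otherwise it bounds a trivial ball $X$. By \eqref{i:ball}, the connected set $S \setminus E$ lies outside $X$. If $X$ contains an arc of $K$, that arc runs from $E$ to $\Delta$. Hence pushing $E$ across $X$ is an isotopy from $S$ to $(S \setminus E) \cup \Delta$.
\end{proof}

\begin{define}\label{def:complexity}
Let $S \in \FF$ be positioned as in Lemma \ref{lemma:position}. The \emph{faces} of $S$ are the components of $S \cap H^+$ and of $S \cap H^-$. The \emph{complexity} of $S$ is the lexicographically ordered pair $(v,\, g+b)$, where $v$ is the number of helicoids in $S$, $g$ is the genus of $S$, and $b$ is the total number of boundary circles of faces. We call $S$ \emph{visible} if it is a sphere that misses the boxes and meets $P$ in a single closed curve.
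\end{define}

For the rest of the paper, $S$ is a member of $\FF$ of least complexity.

\begin{lemma}\label{lemma:disks}
Every face of $S$ is a disk. If $S$ is not visible, then no closed curve of $S \cap P$ misses the boxes, and $v \geq 1$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma:surgery}\eqref{i:ball}, every face has non-empty boundary. If some face, say in $H^+$, is not a disk, the loop theorem gives a compressing disk $\Delta$ for $S \cap H^+$ in the interior of $H^+$. Apply Lemma \ref{lemma:surgery}\eqref{i:surgery} to $\Delta$. The discarded piece is not a disk in $H^+$, so it either has positive genus or contains a boundary circle of a face. Thus $g+b$ drops and $v$ does not rise, a contradiction.

A closed curve of $S \cap P$ that misses the boxes therefore bounds a disk face in each of $H^+$ and $H^-$. These two disks make up the connected surface $S$, so $S$ is visible. If $v=0$, the boundary of any face is such a curve.
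\end{proof}

Suppose that $S$ is not visible. Then the part of $S \cap P$ outside the boxes consists of arcs. The punctures cut these into subarcs, which we call \emph{seams}. Each seam crosses a single region, and borders one face in $H^+$ and one in $H^-$.

\begin{lemma}\label{lemma:no-return}
If $S$ is not visible, no seam has both ends on the same side of a box.
\end{lemma}

\begin{proof}
Such a seam, together with a segment $\delta$ of that side of the box $B$, cuts a disk $Q$ off a region. Any other seam in $Q$ also has both ends on $\delta$. Passing to an innermost one, we may assume that $Q$ meets $S$ only in the seam. Let $W$ be the piece containing $\delta$ when $B$ is cut along the helicoids of $S$.

Push $S$ across $Q$ and slightly into $B$. Inside $B$, this attaches a band along $\delta$ to the helicoid or helicoids containing $\bdy \delta$. The resulting component $A$ of $S \cap B$ is the frontier in $B$ of the ball $W'$ obtained from $W$ by removing a neighborhood of $\delta$.

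\smallskip
\emph{Case 1: the ends of $\delta$ lie on different helicoids.} Then $W$ is the slab between them, which misses $K$, and $A$ is a disk. Push $A$ across $W'$ and out of $B$. This lowers $v$ by two.

\smallskip
\emph{Case 2: both ends of $\delta$ lie on the helicoid $\{\re w = c\}$.} Along a side we have $\re w = \pm \cos (\pi n t)$, which can return to the value $c$ only after reaching $1$ or $-1$. By symmetry, say that it reaches $1$ on $\delta$. Then $W = \{ \re w \geq c\}$, and $K \cap W$ is the straight strand $w = \frac12$. The arc $\delta$ crosses the wall $W \cap \{|w|=1\}$ from one helix to the other, so it separates the two ends of this strand in the disk $W \cap \bdy B$. Hence $W'$ is a tubular neighborhood of the strand, and $A$ is the annulus around it.

Apply Lemma \ref{lemma:surgery}\eqref{i:surgery} to a once-punctured meridian disk of $W'$. One half of $A$ is discarded, possibly along with some other helicoids. The remaining half is capped off to a once-punctured disk, which slides along the strand and out of $B$. This gives a member of $\FF$ with fewer than $v$ helicoids.

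\smallskip
Both cases contradict the choice of $S$.
\end{proof}

\section{Counting corners}\label{sec:count}

Suppose that $S$ is not visible. Around the boundary of a face $f$, seams alternate with \emph{corners}. A corner is either a puncture or one of the arcs of Lemma \ref{lemma:corners}, and every face has a corner by Lemma \ref{lemma:disks}. Call a corner \emph{long} if it runs from one side of a box to the other. All other corners, including punctures, are \emph{short}. Let $\ell(f)$ and $s(f)$ be the numbers of long and short corners of $f$.

\begin{lemma}\label{lemma:faces}
Suppose that $S$ is not visible. Then $s(f)$ is even for every face $f$. If $s(f) = 0$, then $f$ has long corners on at least three different boxes.
\end{lemma}

\begin{proof}
As we travel around $\bdy f$, the color of the region changes exactly at the short corners. So $s(f)$ is even.

If all corners are long, then $\bdy f$ traces a closed walk in $G$, with one step for each corner. By Lemma \ref{lemma:no-return}, no step is the reverse of the preceding one. Such a walk cannot stay in a tree, so the edges that it uses contain a cycle. By Lemma \ref{lemma:simple}, there are at least three of them.
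\end{proof}

\begin{prop}\label{prop:count}
If $S$ is not visible, then $\chi(S) \leq 4-h$. If in addition $S$ is closed and $K$ is a knot, then $\chi(S) \leq 8-2h$.
\end{prop}

\begin{proof}
Shrink each helicoid to a point. These $v$ points and the punctures are the vertices of a cell decomposition of $S$, whose edges are the seams and whose $2$--cells are the faces. Punctures do not count toward $\chi(S)$. A face has as many seams as corners, and each seam borders two faces. Therefore
\begin{equation}\label{eq:euler}
\chi(S) = v + \sum_f \left( 1 - \frac{s(f)}{2} - \frac{\ell(f)}{2} \right).
\end{equation}
By Lemma \ref{lemma:corners}, we also have $\sum_f \ell(f) \geq 2v(h-1)$.

\smallskip
\emph{Case 1: every face has a short corner.} Then $s(f) \geq 2$ for all $f$, so each summand in \eqref{eq:euler} is at most $-\ell(f)/2$. Thus
\[ \chi(S) \leq v - v(h-1) = v(2-h), \qquad \text{with } v \geq 1. \]

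\emph{Case 2: some face has no short corner.} By Lemma \ref{lemma:faces}, $S$ meets at least three boxes, and every face has $s(f) \geq 2$ or $\ell(f) \geq 3$. Either way, its summand in \eqref{eq:euler} is at most $-\ell(f)/6$. Thus
\[ \chi(S) \leq v - \frac{v(h-1)}{3} = \frac{v}{3}\,(4-h), \qquad \text{with } v \geq 3. \]

In both cases, $\chi(S) \leq 4-h$.

If $S$ is closed and $K$ is a knot, then both strands in any box lie on the same side of $S$. So every box contains an even number of helicoids. This gives $v \geq 2$ in Case 1 and $v \geq 6$ in Case 2, and hence $\chi(S) \leq 8-2h$.
\end{proof}

\begin{corollary}\label{cor:isotopic}
$S$ is not a sphere with at most two punctures. In particular, $S$ is isotopic to $F$.
\end{corollary}

\begin{proof}
Otherwise $\chi(S) \geq 0 > 4-h$, so $S$ is visible by Proposition \ref{prop:count}. The curve $S \cap P$ meets $D$ in zero or two points. As $D$ is connected and prime, this curve bounds a disk in $P$ that misses the boxes and meets $K$ in at most one arc. Thickening the disk gives a trivial ball. Its boundary is isotopic to $S$, because a properly embedded disk in the ball $H^\pm$ is determined up to isotopy by its boundary. This contradicts Lemma \ref{lemma:surgery}\eqref{i:ball}.
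\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:closed}]
First let $F$ be connected. By Corollary \ref{cor:isotopic}, the minimal surface $S$ is isotopic to $F$, hence closed, and it is not a sphere. So it is not visible, and Proposition \ref{prop:count} gives both bounds.

Both bounds are negative, so for disconnected $F$ it is enough to check that each component $F_0$ is $c$--incompressible. Among the $c$--disks for $F_0$ with a given boundary, choose $\Delta$ to meet $F \setminus F_0$ in the fewest circles. Suppose there are any. Then one that is innermost in $\Delta$ bounds a $c$--disk for $F$, and hence a disk $E \subset F \setminus F_0$ with at most one puncture. A circle of $\Delta \cap E$ that is innermost in $E$ bounds subdisks of $\Delta$ and $E$, which have equally many punctures by parity. Replacing the first by a parallel copy of the second removes a circle, a contradiction. So $\Delta$ is a $c$--disk for $F$, and $\bdy \Delta$ bounds the required disk in $F_0$.
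\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:meridional}]
By Corollary \ref{cor:isotopic}, $F$ is isotopic to $S$. If $S$ is visible, we have the first conclusion, since $K$ lies in $P$ outside the boxes. If it is not, Proposition \ref{prop:count} gives the second.
\end{proof}

\end{document}
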